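\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newenvironment{claimproof}{\par\noindent\textit{Proof of Claim.}}{\hfill$\triangle$\par\medskip}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\car}{car}

\title{Plattenbauten, Orthogonal Surfaces, and Embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

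\begin{document}
\maketitle

\begin{abstract}
Planarity is characterized by touching segments, for bipartite graphs, and by order dimension, for all graphs. We show that, up to subdivision, both characterizations extend beyond the plane.

A 2-dimensional simplicial complex embeds in $\RR^3$ if and only if some subdivision of it is the clique complex of a touching graph of axis-aligned rectangles in $\RR^3$. Recognizing these touching graphs is NP-complete, with or without coplanar rectangles. This determines their topological properties, as asked by Felsner, Knauer, and Ueckerdt, and rules out an efficiently testable characterization unless $\mathrm{P}=\mathrm{NP}$.

For every $d$, a simplicial complex embeds piecewise linearly in $\RR^d$ if and only if some subdivision of it has order dimension at most $d+1$, that is, lies on a generic orthogonal surface in $\RR^{d+1}$. For 2-dimensional complexes, iterated barycentric subdivision suffices.

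\medskip\noindent\textbf{Keywords:} Touching graphs, orthogonal surfaces, order dimension, Schnyder's theorem, embeddings of simplicial complexes
\end{abstract}

\section{Introduction}

There are two classical ways to read planarity off axis-aligned geometry. A bipartite graph is planar if and only if it is the touching graph of horizontal and vertical segments~\cite{HNZ,FOP}. An arbitrary graph is planar if and only if its incidence poset has order dimension at most three. This is Schnyder's theorem~\cite{Sch}, and it amounts to drawing the graph on an orthogonal surface in $\RR^3$. Both kinds of representation make sense in higher dimensions. The question is what takes the place of planarity there.

Felsner, Knauer, and Ueckerdt~\cite{FKU} introduced the spatial version of the first representation. A \emph{Plattenbau} is a finite family of closed axis-aligned rectangles in $\RR^3$ whose (relative) interiors are pairwise disjoint. Two rectangles \emph{touch} if their intersection contains interior points of exactly one of them. The resulting touching graphs are the \emph{Plattenbau graphs}. A Plattenbau is \emph{generic} if no two of its rectangles are coplanar. It is shown in~\cite{FKU} that all 3-colorable planar graphs are generic Plattenbau graphs. It is also shown there that every Plattenbau graph is 3-colorable, has planar neighborhoods, and has boxicity at most three. The authors ask for the exact topological properties of Plattenbau graphs, for a characterization of (generic) Plattenbau graphs, and for an understanding of orthogonal surfaces in $\RR^d$.

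For the second representation, let $\odim(K)$ be the order dimension of the poset of faces of a simplicial complex $K$. Bayer, Peeva, and Sturmfels~\cite{BPS}, building on work of Scarf~\cite{Sca}, and Ossona de Mendez~\cite{Oss} proved that $\odim(K)\le d+1$ implies that $K$ has a linear embedding in $\RR^d$. For $d\ge3$ the converse fails badly, since complete graphs embed in $\RR^3$ and have unbounded order dimension~\cite{HM}. See~\cite{FK,GI} for further obstacles to a higher-dimensional Schnyder theorem.

We show that in both settings the gap between the representation and the topology closes once subdivision is allowed. Throughout, a \emph{complex} is a finite simplicial complex, and a \emph{2-complex} is one of dimension at most two. A complex \emph{embeds} in $\RR^d$ if it does so piecewise linearly, i.e., some subdivision has a linear embedding. The least such $d$ is denoted by $\emb(K)$. We write $\sd K$ for the barycentric subdivision. The \emph{clique complex} of a graph has the cliques of the graph as its faces.

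\paragraph*{Our Results and Organization of the Paper.}
In Section~\ref{sec:space} we determine which spaces arise from Plattenbauten.

\begin{theorem}\label{thm:space}
A 2-complex embeds in $\RR^3$ if and only if some subdivision of it is the clique complex of a Plattenbau graph.
\end{theorem}

So the clique complex of a Plattenbau graph is an at most 2-dimensional polyhedron in $\RR^3$, and there is no further restriction on its homeomorphism type. In Section~\ref{sec:np} we show that the remaining, combinatorial part of the characterization problem is hard.

\begin{theorem}\label{thm:np}
Recognizing Plattenbau graphs is NP-complete, and so is recognizing generic Plattenbau graphs. Both problems remain NP-hard for graphs whose clique complex embeds in $\RR^3$.
\end{theorem}

In Section~\ref{sec:order} we turn to orthogonal surfaces and obtain a version of Schnyder's theorem in every dimension. The Scarf complex of an orthogonal surface is defined there.

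\begin{theorem}\label{thm:order}
For every complex $K$ and every $d\ge1$ the following are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item $K$ embeds in $\RR^d$.
\item Some subdivision of $K$ has order dimension at most $d+1$.
\item Some subdivision of $K$ is a subcomplex of the Scarf complex of a generic orthogonal surface in $\RR^{d+1}$.
\end{enumerate}
\end{theorem}

For 2-complexes no choice of subdivision is needed.

\begin{theorem}\label{thm:bary}
For every 2-complex $K$ the sequence $\odim(\sd^kK)$, $k\ge0$, is non-increasing, and for all sufficiently large $k$ we have
\[ \odim(\sd^kK)=\emb(K)+1. \]
\end{theorem}

For a triangulated closed surface, for example, the sequence ends at $4$ in the orientable case and at $5$ in the non-orientable case.

\section{Plattenbauten and Embeddings in Space}\label{sec:space}

The goal of this section is the following statement.

\begin{again}{thm:space}
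A 2-complex embeds in $\RR^3$ if and only if some subdivision of it is the clique complex of a Plattenbau graph.
\end{again}

An \emph{$x$-rectangle} is a rectangle of the form $R=\{x_R\}\times Y_R\times Z_R$. We use the corresponding notation for the other two \emph{types}, the $y$-rectangles and the $z$-rectangles. Two intervals \emph{overlap} if their intersection has positive length. The definition of touching translates into coordinates as follows.

\begin{observation}\label{obs:touch}
In a Plattenbau, rectangles of the same type do not touch. An $x$-rectangle $R$ and a $z$-rectangle $S$ touch if and only if $Y_R$ and $Y_S$ overlap, $x_R\in X_S$, $z_S\in Z_R$, and exactly one of $x_R$ and $z_S$ is an endpoint of the respective interval. The other pairs of types are symmetric.
\end{observation}

If $R$ and $S$ touch and $z_S$ is the endpoint, we say that $R$ \emph{ends on} $S$. By Observation~\ref{obs:touch}, the clique complex of a Plattenbau graph is a 2-complex.

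\subsection{From Plattenbauten to Embeddings}

\begin{proposition}\label{prop:necessary}
If $K$ is the clique complex of a Plattenbau graph, then $\sd K$ has a linear embedding in $\RR^3$.
\end{proposition}

\begin{proof}
As in~\cite{FKU}, we first turn rectangles into boxes. Let $\varepsilon>0$ be less than a third of every positive difference between two coordinates occurring in the Plattenbau. In the rectangle of a vertex $v$, replace the factor $\{c\}$ by $[c-\varepsilon,c+\varepsilon]$ and each of the two factors $[a,b]$ by $[a+\varepsilon,b-\varepsilon]$. Call the resulting box $B_v$.

The interiors of any two rectangles have disjoint projections to some axis, and then so do the interiors of their boxes. If $e=uv$ is an edge, then by Observation~\ref{obs:touch} the set $C_e=B_u\cap B_v$ is a 2-dimensional rectangle. A point in the relative interior of $C_e$ has a neighborhood covered by $B_u\cup B_v$, so it lies in no third box.

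\begin{claim}\label{cl:points}
We can choose pairwise distinct points $p_\tau\in B_u\cap B_v\cap B_w$, one for each triangle $\tau=uvw$ of $K$.
\end{claim}

\begin{claimproof}
Pairwise intersecting boxes have a common point. If some axis is normal to none of $C_{uv},C_{vw},C_{wu}$, then the projections of the three boxes to this axis pairwise overlap. In this case there are infinitely many choices for $p_\tau$.

Otherwise call $\tau$ \emph{cyclic}. Its three contacts have three different normals, so the common point is unique. Take it as the origin. After renaming and reflecting, the three boxes lie in
\[ \{x\le0,\ y\ge0\},\qquad \{y\le0,\ z\ge0\},\qquad \{z\le0,\ x\ge0\}. \]
The $z$-interval of the first box overlaps those of the other two, so it has $0$ in its interior. By symmetry, each box agrees near the origin with the displayed set. Hence each box fills two adjacent octants there, and only two opposite octants remain free. A fourth box cannot fill two adjacent octants, so no other cyclic triangle has the same point. Now choose the points of the non-cyclic triangles one by one.
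\end{claimproof}

The vertices of $\sd K$ are the faces of $K$. Map a vertex $v$ to the center of $B_v$, an edge $e$ to the center of $C_e$, and a triangle $\tau$ to $p_\tau$, and extend linearly.

Let $\Gamma$ be the graph induced in $\sd K$ by the edges and triangles of $K$. For $e\subset\tau$, the point $p_\tau$ lies in three boxes and hence on the relative boundary of $C_e$. So the edges of $\Gamma$ at $e$ run through the relative interior of $C_e$, from its center to distinct boundary points. It follows that $\Gamma$ is embedded.

The rest of $\sd K$ consists of one cone for each vertex $v$. Its apex is the center of $B_v$ and its base is a subgraph of $\Gamma$ on the boundary of $B_v$. By convexity the cone is embedded, and apart from its base it lies in the interior of $B_v$. These interiors are disjoint from each other and from $\Gamma$.
\end{proof}

\begin{remark}\upshape
The barycentric subdivision of the 6-vertex projective plane is the clique complex of a 3-colorable graph on 31 vertices in which every neighborhood is a cycle. By Proposition~\ref{prop:necessary} this is not a Plattenbau graph. The smallest 3-colorable graph with planar neighborhoods that is excluded in~\cite{FKU} has more than three million vertices.
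\end{remark}

\subsection{From Embeddings to Plattenbauten}

We extend an embedded complex to an arrangement of planes and split the arrangement into its levels. All levels then get the same planar representation, each at its own height. We use the segment representation theorem in the following form, see~\cite{FOP,HNZ} and the survey~\cite{F13}.

\begin{proposition}\label{prop:segments}
For every simple plane quadrangulation there is a dissection of a rectangle by interior-disjoint horizontal and vertical segments $s(v)$, one for each vertex $v$, with the following properties. The segments of two inner vertices touch, i.e., an endpoint of one is an interior point of the other, if and only if the vertices are adjacent. The bounded faces $q$ correspond to the rectangles $r(q)$ of the dissection, and the four sides of $r(q)$ lie on the segments of the four vertices of $q$.
\end{proposition}

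\begin{proposition}\label{prop:sufficient}
Every 2-complex $K$ with a linear embedding in $\RR^3$ has a subdivision that is the clique complex of a Plattenbau graph.
\end{proposition}

\begin{proof}
Choose distinct planes $H_1,\dots,H_N$ such that every simplex of $K$ lies in one of them. After a rotation, none of them is vertical. Let $\pi$ be the projection to the $xy$-plane and let $T$ be a triangle with $\pi(|K|)$ in its interior. Take a triangulation $M$ of $T$ in which the projections of all simplices of $K$, and all sets $T\cap\pi(H_i\cap H_j)$ with $i\ne j$, are subcomplexes.

For $p\in T$ let $f_1(p)\le\dots\le f_N(p)$ be the heights of the $N$ planes above $p$. We call the graph of $f_j$ \emph{level $j$}. Above an open simplex of $M$, any two planes either coincide or are disjoint, and above an open triangle they are disjoint. So each level is a lifted copy of $M$, and the union of the levels is a simplicial complex $A$. Every simplex of $K$ is a union of simplices of $A$. For a point $v\in|A|$ let $J(v)$ be the set of all $j$ such that $v$ lies on level $j$. This is an interval of integers.

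Split each triangle of $M$ into three convex quadrangles by joining its centroid to the midpoints of its sides. The result is a plane graph $Q$. It is bipartite, with the midpoints as one class. Let $Q^+$ be obtained by placing a \emph{center} in every quadrangle and joining it to the four corners. Lifting $Q^+$ to every level yields a subdivision $A^+$ of $A$. Its part $K^+$ in $|K|$ is a subdivision of $K$. By construction:
\begin{equation}\label{eq:adjacent}
\text{$u$ and $v$ are adjacent in $A^+$}\iff J(u)\cap J(v)\ne\emptyset\text{ and $\pi(u),\pi(v)$ are adjacent in $Q^+$.}
\end{equation}

\begin{claim}\label{cl:flag}
Vertices of $K^+$ that are pairwise adjacent in $A^+$ form a face of $K^+$.
\end{claim}

\begin{claimproof}
Their intervals $J(v)$ pairwise intersect, so the vertices lie on a common level. Their projections form a clique of $Q^+$. As $Q$ is bipartite, every clique of $Q^+$ is a face. Hence the vertices form a face $F$ of $A^+$. For each vertex of $F$ consider the smallest simplex of $A$ containing it. All these simplices lie in $|K|$. By the shape of $Q^+$ they form a chain, so the largest one contains $F$.
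\end{claimproof}

Add a vertex outside $T$ and join it to all midpoints on the boundary of $T$. This extends $Q$ to a simple quadrangulation, whose outer face we take at the new vertex. All vertices in the interior of $T$ are inner vertices. Apply Proposition~\ref{prop:segments}, and assign to each vertex $v$ of $K^+$ a rectangle $R_v$ as follows.
\begin{itemize}
\item If $\pi(v)$ is a vertex of $Q$, let $R_v=s(\pi(v))\times[\min J(v)-\frac13,\ \max J(v)+\frac13]$.
\item If $\pi(v)$ is the center of a quadrangle $q$, then $v$ lies on a single level $j$. Let $R_v=r(q)\times\{j\}$.
\end{itemize}

Consider two vertices $u\ne v$. If $J(u)\cap J(v)=\emptyset$, then $R_u$ and $R_v$ are disjoint. Otherwise $u$ and $v$ lie on a common level, so $\pi(u)\ne\pi(v)$, and the interiors of $R_u$ and $R_v$ have disjoint projections. There are three cases.
\begin{itemize}
\item Both rectangles are vertical. Then their $z$-intervals overlap, so they touch exactly if their segments do.
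\item One rectangle is vertical and the other is $r(q)\times\{j\}$. Then $j$ is interior to the $z$-interval of the first. So they touch exactly if the segment runs along a side of $r(q)$, i.e., belongs to a corner of $q$.
\item Both rectangles are horizontal. Then they do not touch.
\end{itemize}
Thus the rectangles form a Plattenbau, and by~\eqref{eq:adjacent} two of them touch exactly if their vertices are adjacent in $A^+$. By Claim~\ref{cl:flag} the clique complex of the touching graph is $K^+$.
\end{proof}

Theorem~\ref{thm:space} follows from Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}.

\section{Recognizing Plattenbau Graphs}\label{sec:np}

We now prove the second theorem.

\begin{again}{thm:np}
Recognizing Plattenbau graphs is NP-complete, and so is recognizing generic Plattenbau graphs. Both problems remain NP-hard for graphs whose clique complex embeds in $\RR^3$.
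\end{again}

Only the order of the coordinates on each axis matters. So a Plattenbau with $n$ rectangles can be given coordinates in $\{1,\dots,2n\}$, and both problems are in NP.

We reduce from \textsc{Betweenness}, which is NP-complete~\cite{Opa}. An instance is a finite set $E$ together with a list of triples $(a,b,c)$ of distinct elements. It is \emph{satisfiable} if $E$ has a linear order in which $b$ lies between $a$ and $c$ for every triple. We may assume that every element occurs in a triple. We construct a graph $G$ that is a generic Plattenbau graph if the instance is satisfiable, and not a Plattenbau graph at all otherwise.

From now on we identify vertices with their rectangles. The reduction rests on the fact that $K_{2,2,3}$ has no degenerate representation.

\begin{lemma}\label{lem:tube}
Suppose that the touching graph of a Plattenbau contains $K_{2,2,n}$, $n\ge3$, with parts $\{u,u'\}$, $\{v,v'\}$, $\{w_1,\dots,w_n\}$. Then each part consists of rectangles of one type, the three types are different, $u,u'$ are not coplanar, and $v,v'$ are not coplanar.
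\end{lemma}

\begin{proof}
The graph has only one partition into three independent sets. So we may assume that the parts consist of $x$-, $y$-, and $z$-rectangles, in this order.

By symmetry let $v$ end on $u$, with $x_u$ the left endpoint of $X_v$. The $x$-interval of each $w_i$ contains $x_u$ and overlaps $X_v$, so it contains $[x_u,x_u+\delta]$ for small $\delta>0$. Its $y$-interval contains $[y_v,y_v+\delta]$ or $[y_v-\delta,y_v]$. Hence no three of the $w_i$ are coplanar. In particular they occupy two different heights, and the $z$-intervals of $u,u',v,v'$ pairwise overlap.

Suppose $x_u=x_{u'}$. Then $Y_u$ and $Y_{u'}$ do not overlap, but both contain $y_v$ and $y_{v'}$. So $y_v=y_{v'}$, and this number is an endpoint of $Y_u$. In the same way, $y_v=y_{v'}$ implies that $x_u=x_{u'}$ and that this number is an endpoint of $X_v$. Either equality thus makes both numbers endpoints. By Observation~\ref{obs:touch} this contradicts that $u$ and $v$ touch.
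\end{proof}

\subsection{The Construction}

The \emph{frame} is a $K_{2,2,5}$ with \emph{walls} $\{u,u'\}$ and $\{v,v'\}$ and \emph{shelves} $\{F_0,\dots,F_4\}$. For each $j\in\{1,2,3,4\}$ we attach a separate copy of the following \emph{storey}, in which we write $\bot=F_{j-1}$ and $\top=F_j$.

\begin{itemize}
\item A \emph{rail} is a vertex adjacent to $u$ and $u'$. There is a rail for each element of $E$, and there are four more rails $a^+,c^+,a^-,c^-$ for each triple $(a,b,c)$.

\item A \emph{column} on $(p,q)$, where $p$ is a rail or shelf and $q$ is a rail, has six new vertices $s,s',w,w',w'',t$. The sets $\{p,q\}$, $\{s,s'\}$, $\{w,w',w''\}$ are the parts of a $K_{2,2,3}$. The vertex $t$ is adjacent to $p$, to $w$, and to one wall. This wall is $u$ for a \emph{left} column and $u'$ for a \emph{right} column.

\item A \emph{link} $(p,q\mid p',q')$ consists of a new left column on $(p,q)$, a new right column on $(p',q')$, and a new vertex $m$, its \emph{bridge}. The bridge is adjacent to $v$, to $v'$, and to the vertex $w''$ of each of the two columns.
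\end{itemize}
For each triple $(a,b,c)$ the storey contains the six links
\begin{equation}\label{eq:links}
\begin{aligned}
&(\top,a\mid\bot,a^+), &&(\top,c\mid\bot,c^+), &&(a^+,c^+\mid\bot,b),\\
&(\bot,a\mid\top,a^-), &&(\bot,c\mid\top,c^-), &&(a^-,c^-\mid\top,b).
\end{aligned}
\end{equation}
This defines $G$. Its size is linear in the number of triples.

A \emph{height function} $h$ assigns a number in $(0,1)$ to each rail of a storey, with $h(\bot)=0$ and $h(\top)=1$. It \emph{satisfies} the link $(p,q\mid p',q')$ if some number lies strictly between $h(p)$ and $h(q)$ and also strictly between $h(p')$ and $h(q')$.

\begin{observation}\label{obs:heights}
If a height function satisfies all links, then the instance is satisfiable. If the instance is satisfiable, then an injective height function satisfies all links.
\end{observation}

\begin{proof}
The first row of~\eqref{eq:links} gives $h(a)<h(a^+)$, $h(c)<h(c^+)$, and $\min\{h(a^+),h(c^+)\}<h(b)$. Hence $\min\{h(a),h(c)\}<h(b)$. The second row gives $h(b)<\max\{h(a),h(c)\}$. So we can order $E$ by $h$, breaking ties arbitrarily. Conversely, let $h$ increase along a valid order of $E$. Put $a^+,c^+$ slightly above $a,c$, and put $a^-,c^-$ slightly below $a,c$, respectively.
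\end{proof}

\subsection{Correctness}

\begin{proposition}\label{prop:sound}
If $G$ is a Plattenbau graph, then the instance is satisfiable.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tube} we may assume that $u,u'$ lie in the planes $x=0$ and $x=1$, that $v,v'$ lie in the planes $y=0$ and $y=1$, and that the shelves are $z$-rectangles. The projection of each shelf contains the square $S=[0,1]^2$. So the shelves have distinct heights $z_1<\dots<z_5$, not necessarily in the order of their names.

\begin{claim}\label{cl:room}
For some storey, the interiors of all its rectangles outside the frame lie in the interior of a box $\Omega$ over $S$, whose two horizontal sides are $\bot$ and $\top$.
\end{claim}

\begin{claimproof}
The $z$-interval of each wall contains $[z_1,z_5]$. Where two walls touch, one ends on the other. Hence $\partial S\times(z_1,z_5)$ is covered by the interiors of the walls, and the three middle shelves are exactly $S\times\{z_i\}$, $i=2,3,4$. So the boundaries of the boxes $S\times[z_2,z_3]$ and $S\times[z_3,z_4]$ are covered by interiors of frame rectangles.

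Let $\Omega$ be one of these two boxes. The interior of a rectangle outside the frame lies either in the interior of $\Omega$ or outside $\Omega$. If two such rectangles touch, then the interior of one meets the closure of the interior of the other. So they lie on the same side.

Let $F$ be the shelf at height $z_3$. Its boundary lies in the interiors of the walls. So a rectangle outside the frame that touches $F$ contains an interior point of $F$, and therefore lies in one of the two boxes.

Take a storey with $F\in\{\bot,\top\}$. After deleting the frame, every component of this storey contains a rail of $E$. By~\eqref{eq:links} it has a neighbor of $\bot$ and a neighbor of $\top$. Hence each component lies in one of the two boxes, and both $\bot$ and $\top$ meet that box. They are thus its horizontal sides, and the box is the same for all components.
\end{claimproof}

Consider this storey. After scaling and possibly reflecting, $\Omega=[0,1]^3$ and $\bot$ is at height~$0$.

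Take a column on $(p,q)$ in which $p$ is a $z$-rectangle. Its vertex $t$ is adjacent to $p$ and to an $x$-rectangle, so $t$ is a $y$-rectangle. Then $w$ is an $x$-rectangle. By Lemma~\ref{lem:tube}, so is $w''$, and $q$ is a $z$-rectangle with $z_q\ne z_p$. Every rail occurs as $q$ in a column where $p$ is a shelf. Hence all rails are $z$-rectangles, and the above applies to every column.

The $x$-intervals of $p$ and $q$ are $[0,1]$, while $0<x_{w''}<1$. So $w''$ ends on both $p$ and $q$, and $Z_{w''}$ is the interval between $z_p$ and $z_q$.

The bridge $m$ at this column is adjacent to $v$ and $w''$. So it is a $z$-rectangle with $z_m\in Z_{w''}$. Its $y$-interval is $[0,1]$, so its projection shares interior points with the projections of $p$ and of $q$. Therefore $z_m$ lies strictly between $z_p$ and $z_q$. This holds for both columns of each link. So the heights of the rails satisfy all links, and Observation~\ref{obs:heights} applies.
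\end{proof}

\begin{proposition}\label{prop:complete}
If the instance is satisfiable, then $G$ is a generic Plattenbau graph. For every instance, the clique complex of $G$ embeds in $\RR^3$.
\end{proposition}

\begin{proof}
Let $u,u'$ be $\{i\}\times[0,1]\times[-1,5]$ and let $v,v'$ be $[-1,2]\times\{i\}\times[-1,5]$, for $i=0,1$. Let $F_j=[0,1]^2\times\{j\}$. Each storey is built between its two shelves. Rectangles of different storeys then do not touch, so it suffices to describe the first storey. Let $h$ be an injective height function that satisfies all links.

\emph{Rails.} Choose closed intervals $Y_p\subset(0,1)$ for the rails. They are pairwise disjoint, except that for each triple $Y_{a^+}$ and $Y_{c^+}$ overlap without being nested, and so do $Y_{a^-}$ and $Y_{c^-}$. The rail $p$ is $[0,1]\times Y_p\times\{h(p)\}$.

\emph{Columns.} Give each column on $(p,q)$ a closed interval $J$ in the interior of $Y_p\cap Y_q$ that avoids the $y$-intervals of all other rails. Choose these intervals pairwise disjoint. Give each link six numbers $\xi_1<\dots<\xi_6$ in $(0,1)$, such that the ranges $[\xi_1,\xi_6]$ of different links are disjoint.

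For a left column, let $I$ be the closed interval between $h(p)$ and $h(q)$. Let $I_0\subset I$ be a short interval with endpoint $h(p)$, and let $\eta<\eta'<\eta''$ be interior points of $J$. Put
\begin{align*}
w&=\{\xi_1\}\times J\times I, & w'&=\{\xi_2\}\times[\eta,\eta']\times I, & w''&=\{\xi_3\}\times J\times I,\\
s&=[\xi_1,\xi_3]\times\{\eta\}\times I, & s'&=[\xi_1,\xi_3]\times\{\eta'\}\times I, & t&=[0,\xi_1]\times\{\eta''\}\times I_0.
\end{align*}
A right column is built in mirror image, with $1,\xi_6,\xi_5,\xi_4$ in place of $0,\xi_1,\xi_2,\xi_3$.

\emph{Bridges.} The bridge of a link is $[\xi_3,\xi_4]\times[0,1]\times\{\zeta\}$. Here $\zeta$ is interior to the intervals $I$ of both columns and is not a value of $h$. We take all intervals $I_0$ so short that they contain no height of a bridge and no second value of $h$.

By Observation~\ref{obs:touch}, all required contacts are present. We check that there are no others and that interiors are disjoint. Rails and bridges are horizontal, lie at different heights, and meet only their own two walls. A column lies in the slab $y\in J$. Within the storey, the only other rectangles meeting this slab are $p$, $q$, the shelves, the walls $u,u'$, and the bridges. The column meets only the shelves and walls it is adjacent to. No bridge meets $t$, and the bridges of other links miss the range $[\xi_1,\xi_6]$. The column's own bridge misses $w$ and $w'$, and it meets $s$ and $s'$ only in points on the boundary of both.

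We can choose all numbers $\xi$, $\eta$, $\zeta$ in all four storeys distinct. Then the Plattenbau is generic.

For an arbitrary instance, use any injective height function and modify the bridges. Let $\zeta,\zeta'$ be interior to the intervals $I$ of the left and the right column of a link, and not values of $h$. Let $\xi_3<\xi<\xi_4$. Let $J_0\subset(0,1)$ be a closed interval that avoids the $y$-intervals of all rails and columns, and let $J_1\subset(0,1)$ be a closed interval containing $J_0$ and all these intervals. Replace the bridge by the three rectangles
\[ [\xi_3,\xi]\times[0,1]\times\{\zeta\},\qquad \{\xi\}\times J_0\times Z,\qquad [\xi,\xi_4]\times J_1\times\{\zeta'\}, \]
where $Z\subset(0,1)$ has $\zeta$ and $\zeta'$ in its interior, and the intervals $I_0$ avoid these heights as before. The touching graph is $G$ with one edge at each bridge subdivided twice. These edges lie in no triangle. So the clique complex of the touching graph is a subdivision of that of $G$, and Proposition~\ref{prop:necessary} applies.
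\end{proof}

Propositions~\ref{prop:sound} and~\ref{prop:complete} prove Theorem~\ref{thm:np}.

\section{Orthogonal Surfaces in All Dimensions}\label{sec:order}

In this section we prove Theorems~\ref{thm:order} and~\ref{thm:bary}. We begin with the first of them.

\begin{again}{thm:order}
For every complex $K$ and every $d\ge1$ the following are equivalent.
\begin{enumerate}[label=(\alph*),nosep]
\item $K$ embeds in $\RR^d$.
\item Some subdivision of $K$ has order dimension at most $d+1$.
\item Some subdivision of $K$ is a subcomplex of the Scarf complex of a generic orthogonal surface in $\RR^{d+1}$.
\end{enumerate}
\end{again}

A \emph{$D$-representation} of a complex is a list of linear orders $<_1,\dots,<_D$ on its vertices such that
\begin{equation}\label{eq:rep}
\text{for every face $F$ and every vertex $w$ there is an $i$ with $v\le_i w$ for all $v\in F$.}
\end{equation}
We use two known facts, which are also stated in this form in~\cite[Section~2]{GI}.
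\begin{enumerate}[label=(O\arabic*),leftmargin=3em]
\item\label{O1} A complex has order dimension at most $D$ if and only if it has a $D$-representation~\cite{Oss}.
\item\label{O2} A complex of order dimension at most $d+1$ has a linear embedding in $\RR^d$~\cite{BPS,Oss}.
\end{enumerate}

Let $V\subset\RR^D$ be a finite antichain in the dominance order, in which no two points share a coordinate. The boundary of $\{x: v\le x\text{ for some }v\in V\}$ is a \emph{generic orthogonal surface}. Its \emph{Scarf complex} consists of the sets $F\subseteq V$ whose coordinatewise maximum lies on the surface. This means that no point of $V$ is smaller than this maximum in all coordinates, which is condition~\eqref{eq:rep} for the coordinate orders. Conversely, the ranks in a $D$-representation turn the vertices into such an antichain. So~\ref{O1} gives the equivalence of (b) and (c), and~\ref{O2} shows that (b) implies (a). It remains to show that (a) implies (b).

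\subsection{Refinements That Do Not Increase the Dimension}

A complex $L$ \emph{refines} a complex $B$ if $|L|$ is identified with $|B|$ by a homeomorphism that makes every simplex of $B$ a subcomplex of $L$. Subdivisions are refinements. The \emph{carrier} $\car(F)$ of a face $F$ of $L$ is the smallest face of $B$ containing it, viewed as a set of vertices. For a vertex $u$ of $B$ let $V_u$ be the set of vertices of $L$ whose carrier contains $u$.

The next lemma gives a local criterion for the dimension not to grow. It involves one order for each vertex of $B$ and does not mention the value of the dimension.

\begin{lemma}\label{lem:transfer}
Let $L$ refine $B$, and let each set $V_u$ carry a linear order $\prec_u$. Suppose that the following holds.
\begin{enumerate}[label=$(\ast)$,leftmargin=2.5em]
\item For every face $F$ of $L$ and every vertex $w$ of $L$ with $\car(w)\subseteq\car(F)$, there is some $u\in\car(w)$ such that $v\preceq_u w$ for all $v\in F\cap V_u$.
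\end{enumerate}
Then $\odim(L)\le\odim(B)$.
\end{lemma}

\begin{proof}
Let $<_1,\dots,<_D$ be a representation of $B$. For a vertex $w$ of $L$ let $\mu_i(w)$ be the largest element of $\car(w)$ in $<_i$. The $i$-th order on the vertices of $L$ sorts them by $\mu_i$. Vertices with the same value $u$ lie in $V_u$, and we sort them by $\prec_u$.

We check~\eqref{eq:rep} for a face $F$ and a vertex $w$ of $L$. Let $\sigma=\car(F)$, so that $\mu_i(v)\in\sigma$ for all $v\in F$ and all $i$.

Suppose first that there is some $u\in\car(w)\setminus\sigma$. By~\eqref{eq:rep} for $B$, the vertex $u$ lies above all of $\sigma$ in some order $<_i$. Then $\mu_i(v)<_i\mu_i(w)$ for all $v\in F$.

Otherwise take $u$ from $(\ast)$. By~\eqref{eq:rep} for $B$, it is the largest element of $\sigma$ in some order $<_i$. Then $\mu_i(w)=u$. A vertex $v\in F$ either has $\mu_i(v)<_i u$, or it lies in $V_u$ and satisfies $v\preceq_u w$.
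\end{proof}

The \emph{stellar subdivision} at a face $\sigma$ with at least two vertices adds a vertex $s$ in the relative interior of $\sigma$. It replaces every face $\tau\supseteq\sigma$ by the faces $(\tau\setminus\{u\})\cup\{s\}$, $u\in\sigma$, and their subsets. A \emph{derived subdivision} performs stellar subdivisions at all these faces $\sigma$ of the original complex, in order of decreasing dimension. It is isomorphic to the barycentric subdivision, wherever the new vertices are placed.

\begin{corollary}\label{cor:stellar}
Stellar and derived subdivisions do not increase the order dimension.
\end{corollary}

\begin{proof}
For a stellar subdivision we have $V_u=\{s,u\}$ if $u\in\sigma$, and $V_u=\{u\}$ otherwise. Put $s\prec_u u$. If $w$ is an old vertex, then $(\ast)$ holds with $u=w$. If $w=s$, take $u\in\sigma\setminus F$. Such a vertex exists because no face of the subdivision contains $\sigma$. Then $F\cap V_u\subseteq\{s\}$.
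\end{proof}

The following lemma is classical, see Zeeman~\cite{Zee}. We include the short proof.

\begin{lemma}\label{lem:zeeman}
Let $A$ and $B$ be geometric complexes in $\RR^N$ with $|B|\subseteq|A|$. Then some iterated derived subdivision of $A$ has a subcomplex that is a subdivision of $B$.
\end{lemma}

\begin{proof}
Choose hyperplanes $H_1,\dots,H_r$ such that every simplex of $B$ is an intersection of closed halfspaces bounded by them. Perform $r$ derived subdivisions. In step $i$, whenever a simplex has vertices strictly on both sides of $H_i$, place its new vertex on $H_i$. After this step no edge has its ends strictly on different sides of $H_i$, since the end belonging to the larger of the two nested simplices would lie on $H_i$.

In the end, each open simplex is contained in $H_i$ or in one of its open halfspaces, for every~$i$. So an open simplex that meets a simplex of $B$ is contained in it.
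\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let a subdivision $B$ of $K$ be linearly embedded in $\RR^d$, and let $A$ be a $d$-simplex containing it. Putting each vertex of $A$ on top of one order gives a $(d+1)$-representation of $A$. By Corollary~\ref{cor:stellar}, all iterated derived subdivisions of $A$ have order dimension at most $d+1$, and so do their subcomplexes. By Lemma~\ref{lem:zeeman}, one of these subcomplexes is a subdivision of~$B$.
\end{proof}

Matou\v{s}ek, Tancer, and Wagner~\cite{MTW} showed that, for each $d\ge5$, it is undecidable whether a given $(d-1)$-dimensional complex embeds in $\RR^d$. Theorem~\ref{thm:order} thus has the following consequence.

\begin{corollary}
For each $D\ge6$ it is undecidable whether a given complex has a subdivision of order dimension at most $D$.
\end{corollary}

\subsection{Barycentric Subdivisions}

We turn to the last of our theorems.

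\begin{again}{thm:bary}
For every 2-complex $K$ the sequence $\odim(\sd^kK)$, $k\ge0$, is non-increasing, and for all sufficiently large $k$ we have $\odim(\sd^kK)=\emb(K)+1$.
\end{again}

Theorem~\ref{thm:order} provides a subdivision $B$ of $K$ of optimal order dimension. By Lemma~\ref{lem:zeeman}, some $\sd^kK$ refines $B$, but we have no control over how it subdivides the triangles of $B$. We therefore take the orders for Lemma~\ref{lem:transfer} from a Schnyder wood in each triangle. The orders from the triangles around a vertex might contradict each other cyclically. We prevent this by creating edges that are not subdivided.

Let $S$ be a simplicial disc with three boundary vertices $a_1,a_2,a_3$. They split the boundary into three \emph{sides} $P_1,P_2,P_3$, where $P_i$ is the path opposite to $a_i$, including its two ends.

\begin{lemma}\label{lem:disc}
If each side of $S$ is an induced path, then there are linear orders $\prec_i$ on $V(S)\setminus P_i$, $i=1,2,3$, with the following properties.
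\begin{enumerate}[label=(\roman*),nosep]
\item For every face $F$ and every vertex $w$ there is an $i$ with $w\notin P_i$ and $v\preceq_i w$ for all $v\in F\setminus P_i$.
\item The largest element of $\prec_i$ is $a_i$, and $\prec_i$ decreases along both sides starting at $a_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph of $S$ is 2-connected, and its 2-cuts are the ends of chords. As the sides are induced, each of the two parts left by deleting the ends of a chord contains some $a_i$. So adding a vertex adjacent to $a_1,a_2,a_3$ gives a 3-connected graph, and $S$ has a Schnyder wood~\cite{F01,Mil}. We use the following standard properties, see~\cite[Chapter~2]{F04}. Each edge is directed in one or in both directions, and each direction has one of the colors $1,2,3$. For $\{i,j,k\}=\{1,2,3\}$ we have:
\begin{enumerate}[label=(W\arabic*),leftmargin=3em]
\item\label{W1} Each vertex $w$ has exactly one outgoing edge $e_i(w)$ of color $i$, where $e_i(a_i)$ is a half-edge into the outer face. The edges entering $w$ in color $i$ lie in the closed sector between $e_j(w)$ and $e_k(w)$ that does not contain $e_i(w)$.
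\item\label{W2} The edges of $P_i$ are directed towards $a_j$ in color $j$ and towards $a_k$ in color $k$.
\item\label{W3} The edges of color $i$ lead from $w$ to $a_i$. The three paths of $w$ meet only in $w$, and they divide $S$ into three closed regions. The region $R_i(w)$ is bounded by $P_i$ and the paths of colors $j$ and $k$. If $v\in R_i(w)$, then $R_i(v)\subseteq R_i(w)$.
\end{enumerate}

Let $S$ have $n$ vertices, $b$ of them on the boundary. Then it has $3n-3-b$ edges, and by~\ref{W1} these carry $3n-3$ directions. By~\ref{W2}, the bidirected edges are therefore exactly the boundary edges.

\begin{claim}\label{cl:strict}
If $w\notin P_i$ and $v\ne w$ is a vertex in $R_i(w)$, then $R_i(v)\subsetneq R_i(w)$.
\end{claim}

\begin{claimproof}
Suppose that the regions are equal. Then $w$ lies on the boundary of $R_i(v)$ and hence on one of its two bounding paths, say the one of color $j$. So an edge in $R_i(w)$ enters $w$ in color~$j$. Near $w$, the region $R_i(w)$ is the sector between $e_j(w)$ and $e_k(w)$. By~\ref{W1} the entering edge also lies in the sector between $e_k(w)$ and $e_i(w)$, so it is $e_k(w)$. This edge is bidirected in colors $j$ and $k$. It thus lies on $P_i$, contrary to $w\notin P_i$.
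\end{claimproof}

Let $\prec_i$ be any linear order such that $R_i(v)\subsetneq R_i(w)$ implies $v\prec_i w$. For (i), take a triangle containing $F$. It lies in some region $R_i(w)$. Then $w\notin P_i$, since otherwise $R_i(w)=P_i$ by~\ref{W2}. Now apply Claim~\ref{cl:strict}.

For (ii), note that $R_i(a_i)=S$. If $v$ follows $w$ on a side starting at $a_i$, then $v\in R_i(w)$ by~\ref{W2}. Again Claim~\ref{cl:strict} applies.
\end{proof}

\begin{proposition}\label{prop:two}
Every 2-complex $B$ has a subdivision $B_1$ such that $\odim(\sd^2L_0)\le\odim(B)$ for every subdivision $L_0$ of $B_1$.
\end{proposition}

\begin{proof}
In each triangle $xyz$ of $B$ perform two stellar subdivisions: put a vertex $g$ into $xyz$, and then a vertex $g'$ into $xzg$. This defines $B_1$. We give each of the five resulting triangles a \emph{root}:
\[ xyg\mapsto y,\qquad yzg\mapsto z,\qquad xzg'\mapsto x,\qquad xgg'\mapsto g,\qquad zgg'\mapsto g'. \]
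So each of the five vertices is the root of one of the five triangles.

Let $B_2$ arise from $B_1$ by a stellar subdivision of every triangle. An edge of $B_2$ is \emph{short} if it joins the new vertex in a triangle of $B_1$ to the root of that triangle. All other edges are \emph{long}. By Corollary~\ref{cor:stellar} we have $\odim(B_2)\le\odim(B)$. Let $L=\sd^2L_0$.

\begin{claim}\label{cl:refine}
The complex $L$ refines $B_2$ in such a way that each short edge is a single edge of $L$, and each triangle is a disc whose sides are induced paths.
\end{claim}

\begin{claimproof}
Let $abc$ be a triangle of $B_1$ with root $a$, and let $S_1$ be its part of $\sd L_0$. Since $S_1$ is a barycentric subdivision, a face of $S_1$ with all vertices on the boundary is contained in the boundary. So a triangle of $S_1$ that meets the boundary does so in one vertex or in one edge. Also, no triangle contains two of $a,b,c$.

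Walk once along the boundary of $S_1$ and list the triangles that meet it, in the order in which they appear around the boundary vertices. This gives a cyclic sequence of distinct triangles in which consecutive ones share an inner edge. The barycenters of these triangles and edges form a cycle $C$ of $L$ in the interior of $abc$. On $C$ there are distinct neighbors $s,s_b,s_c$ of $a,b,c$, respectively.

Follow $C$ from $s$ in its two directions, to $s_b$ and to $s_c$, and continue to $b$ and to $c$. This gives two paths that meet only in $s$. Replace each by a shortest path with the same ends in the graph induced by its vertices. The new paths are induced. Together with the edge $sa$ they cut $abc$ into three discs, as in $B_2$. The sides of $abc$ are induced paths as well, because $L$ is a barycentric subdivision.
\end{claimproof}

From now on carriers refer to $B_2$. Apply Lemma~\ref{lem:disc} to every triangle of $B_2$, and fix a vertex $u$ of $B_2$. Each triangle $\tau\ni u$ provides an order on the vertices of $V_u$ in $\tau$. We order the vertices of $V_u$ on an edge at $u$ decreasingly along the edge, starting at $u$. By Lemma~\ref{lem:disc}(ii), the order of a triangle agrees with the orders of its two edges at $u$, and $u$ is always on top.

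\begin{claim}\label{cl:merge}
These orders have a common extension $\prec_u$ to $V_u$.
\end{claim}

\begin{claimproof}
Consider the incidence graph between the triangles at $u$ and the long edges at $u$. A cycle in it would be a cycle in the link of $u$ in $B_2$ that contains no vertex joined to $u$ by a short edge. There is no such cycle.
\begin{itemize}
\item If $u$ is not a vertex of $B$, then its link is a single cycle, and $u$ lies on a short edge.
\item If $u$ is a vertex of $B$, then its link in $B_2$ is a subdivision of its link in $B$. Each edge of the latter comes from a triangle of $B$, in which $u$ is a root. So the subdivided edge passes through a vertex joined to $u$ by a short edge.
\end{itemize}
Hence the incidence graph is a forest. We can therefore list the triangles at $u$ so that each shares at most one long edge at $u$ with the union of its predecessors.

A short edge at $u$ contains no vertex of $V_u$ other than $u$. So, within $V_u$, each triangle meets its predecessors only in $u$ or in the vertices of one long edge, and there the orders agree. Two linear orders that agree on their common elements have a common linear extension. We can thus merge the orders one by one. Finally we merge in the edges at $u$ that lie in no triangle.
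\end{claimproof}

We check condition $(\ast)$ of Lemma~\ref{lem:transfer}. If $\car(F)$ is a triangle, this is Lemma~\ref{lem:disc}(i). If it is a vertex, the condition is trivial. Let $\car(F)$ be an edge $ab$. Then $F$ is a vertex or an edge of the path from $a$ to $b$, and $w$ lies on this path. If $w\in\{a,b\}$, take $u=w$. Otherwise, for some $u\in\{a,b\}$, the vertex $w$ is at least as close to $u$ as every vertex of $F$, and this $u$ works. Hence $\odim(L)\le\odim(B_2)\le\odim(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bary}]
The statement is trivial for a single point, so let $\emb(K)\ge1$. The sequence is non-increasing by Corollary~\ref{cor:stellar}, and it is bounded below by $\emb(K)+1$ by~\ref{O2}. By Theorem~\ref{thm:order}, some subdivision $B$ of $K$ has $\odim(B)\le\emb(K)+1$. Take $B_1$ from Proposition~\ref{prop:two}. By Lemma~\ref{lem:zeeman}, for some $r$ an $r$-fold derived subdivision $L_0$ of $K$ is a subdivision of $B_1$. Then $\sd^{r+2}K$ is isomorphic to $\sd^2L_0$, which has order dimension at most $\emb(K)+1$.
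\end{proof}

\subsection{Comments on Related Work}

Which complexes lie on orthogonal surfaces without subdivision was studied by Bayer, Peeva, and Sturmfels~\cite{BPS} and by Felsner and Kappes~\cite{FK}. The latter paper gives obstructions as well as families of realizable polytopes. In $\RR^3$ the answer is given by the theorems of Schnyder~\cite{Sch} and of Brightwell and Trotter~\cite{BT}. Lemma~\ref{lem:disc} is a variant of these theorems, and its proof follows the region method of~\cite{Sch,F01}. We have not found Corollary~\ref{cor:stellar}, or the implication from (a) to (b) in Theorem~\ref{thm:order}, in the literature.

The closest analogue of Theorem~\ref{thm:bary} that we know concerns convexity. Adiprasito and Izmestiev~\cite{AI} proved that every PL sphere becomes polytopal after sufficiently many derived subdivisions. The idea of comparing two triangulations by means of Lemma~\ref{lem:zeeman} also appears there.

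\section{Conclusions}

Touching rectangles characterize embeddability of 2-complexes in $\RR^3$, and orthogonal surfaces characterize embeddability of all complexes in $\RR^d$, in both cases up to subdivision. Without subdivision, recognizing Plattenbau graphs is NP-complete. Deciding embeddability in $\RR^3$ is NP-hard as well~\cite{MRST}, but the hardness in Theorem~\ref{thm:np} has a different source, since all our instances embed.

Several questions remain open. The Plattenbauten built for Theorem~\ref{thm:space} use coplanar rectangles, and we have not shown that this can be avoided. Does every 2-complex in $\RR^3$ have a subdivision that comes from a generic Plattenbau?

We proved Theorem~\ref{thm:bary} only for 2-complexes, because Lemma~\ref{lem:disc} relies on Schnyder woods. By Corollary~\ref{cor:stellar}, the sequence $\odim(\sd^kK)$ is eventually constant for every complex $K$. Is its limit always $\emb(K)+1$?

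Finally, Theorem~\ref{thm:space} may have an analogue for boxes of codimension one in $\RR^d$. The decomposition into levels works in every dimension. What is missing is a substitute for Proposition~\ref{prop:segments}.

\end{document}
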